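\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\renewcommand\hat{\widehat}
\renewcommand\tilde{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\alp}{\boldsymbol{\alpha}}
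\newcommand{\nur}{\nu_{\mathrm{ren}}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{o}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of charge renormalization]{A short proof of charge renormalization and static pair production for a nonlinear Dirac model with weak interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Sabin's theorems on the Bogoliubov-Dirac-Fock vacuum, with exchange term, for a strong external field and a small coupling constant $\alpha$. These theorems provide a self-consistent vacuum with bounds uniform in the cut-off $\Lambda$, its convergence to the non-interacting vacuum of the renormalized charge, and the threshold for static pair production. Our proof uses no perturbation series. The uniform bounds follow from the two quadratic relations $[D,P]=0$ and $P^2=P$, and the threshold follows from two trial states. The argument also shows that the solution is globally unique, and it only requires $\alpha\log\Lambda$ to be bounded instead of small.
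\end{abstract}

\maketitle

\section*{Introduction}

The free Dirac operator $D^0=-i\alp\cdot\nabla+\beta$ is self-adjoint on $L^2(\R^3,\C^4)$. Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are the anticommuting Dirac matrices, and $(D^0)^2=1-\Delta$. In Dirac's picture, the vacuum fills the negative half of the spectrum of $D^0$. An external charge deforms this sea, which in turn screens the charge. When the charge is large enough, adding a real particle lowers the energy. This is called \emph{static pair production}.

If the particles do not interact, the threshold is the coupling at which an eigenvalue of the perturbed Dirac operator passes through zero, as was shown by Klaus and Scharf \cite{KS-b}. Interactions are included in the Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI}, which was studied mathematically in \cite{BBHS,HLS-a,HLS-b,HLS-c}. In this model the vacuum is a projection $P=P^0_-+Q$ such that
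$$P=\chi_{(-\infty,\mu]}(D_Q),\qquad D_Q=\Pi_\Lambda\big(D^0-\kappa V_\nu+\alpha(V_{\rho_Q}-R_Q)\big)\Pi_\Lambda .$$
The operator $\Pi_\Lambda$ is an ultraviolet cut-off, $\kappa V_\nu$ is the external potential, and $V_{\rho_Q}$ and $R_Q$ are the direct and exchange terms. Hainzl, Lewin and S\'er\'e \cite{HLS-a} solved this equation by a fixed-point method for $\mu=0$ and a weak external field. Charge renormalization was established in \cite{HLS-b,GLS-09,GLS-11} for the model without exchange term. For the exchange term, in other regimes than ours, see \cite{Sabin-11,Sok}.

Sabin \cite{Sabin-12} treated an external field of arbitrary strength, with $\alpha\to0$ and $\alpha\log\Lambda$ small. He constructed a solution with bounds that are uniform in $\Lambda$. He showed that it approaches the non-interacting vacuum of the screened density $\kappa\nu/(1+\frac{2}{3\pi}\alpha\log\Lambda)$, and that the threshold for pair production moves accordingly. His proof expands $P$ to all orders around a reference operator that contains an exchange correction. Every resolvent is then expanded again to fifth order, and the terms are controlled by fractional commutator bounds and by the multilinear estimates of \cite[Proposition 10]{HLS-a}. The threshold needs a further expansion of each part of the energy, in which two terms of order one cancel. We know of no other proof.

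Here we prove the same results without these expansions. There are three steps.

\begin{enumerate}
\item Let $P$ be a spectral projection of $D^0+W$, and let $N$ be what remains of $Q$ after removing the term linear in $W$. The relations $[D^0+W,P]=0$ and $P^2=P$ give \emph{exact quadratic} formulas for $[D^0,N]$ and for the diagonal blocks of $N$. These two quantities control $N$ and its density (Lemma \ref{lem:elliptic}). Since the formulas are quadratic, differences and derivatives are handled by the Leibniz rule.
\item The map $W\mapsto P$ is monotone. This yields both the contraction estimate and uniqueness.
\item A single orbital does not interact with itself. Adding or removing one orbital therefore traps the energy needed to create a particle between two mean-field eigenvalues.
\end{enumerate}

Several ingredients come from earlier work. The function spaces, the generalized trace, and the inversion of the linear response inside the fixed-point map are from \cite{HLS-a}. The coercivity behind step (2) is that of the stability proofs in \cite{BBHS} and \cite[Theorem 2]{HLS-a}. Centering the iteration at the renormalized density is an idea of \cite{Sabin-12}. Densities are estimated by duality as in \cite{HLS-c,GLS-09}. Lemma \ref{lem:HS} is a Hilbert-Schmidt bound in the tradition of \cite{KS-a,NS}, which we obtain from the Sylvester equation of subspace perturbation theory \cite{DK}, \cite[Chapter VII]{Bhatia}. The identity behind step (3) goes back to Koopmans \cite{Koopmans}. Everything specific to the BDF model that the proofs need is proved below.

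Section \ref{sec:results} describes the model and states the results, and Section \ref{sec:proofs} proves them. One explicit integral is estimated in Appendix \ref{app:B}.

\section{Main Results}\label{sec:results}

\subsection{The Bogoliubov-Dirac-Fock model}

Let $\gH=L^2(\R^3,\C^4)$ and $\Lambda\ge3$. We denote by $\Pi_\Lambda$ the projection onto the space $\gH_\Lambda$ of functions whose (unitary) Fourier transform vanishes for $|p|>\Lambda$. We set $E(p)=\sqrt{1+|p|^2}$ and $E=E(-i\nabla)=|D^0|$. The positive and negative spectral projections of $D^0$ on $\gH_\Lambda$ are $P^0_\pm$, and $S=P^0_+-P^0_-$. An operator $T$ on $\gH_\Lambda$ has blocks $T_{\epsilon\epsilon'}=P^0_\epsilon TP^0_{\epsilon'}$, which we group as
$$T^\dg=T_{++}+T_{--},\qquad T^\od=T_{+-}+T_{-+}.$$
The Schatten classes of $\gH_\Lambda$ are denoted by $\gS_p$, and $\|\cdot\|=\|\cdot\|_{\gS_\infty}$ is the operator norm. If $T\in\gS_2$ and $T^\dg\in\gS_1$, we put $\tr_0T=\tr T^\dg$. An operator $T\in\gS_2$ has a kernel $T(x,y)$, a kernel $\hat T(p,q)$ in Fourier space, and a density $\rho_T(x)=\tr_{\C^4}T(x,x)$. Equivalently,
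\begin{equation}\label{eq:rho}
\hat{\rho_T}(k)=(2\pi)^{-3/2}\int\tr_{\C^4}\hat T(u+k/2,u-k/2)\,du,
\end{equation}
and $\rho_T\in L^2$ thanks to the cut-off. For matrices, $|\cdot|$ is the Frobenius norm.

The Coulomb space $\cC=\dot H^{-1}(\R^3)$ has the inner product
$$D(f,g)=4\pi\int|k|^{-2}\,\overline{\hat f(k)}\,\hat g(k)\,dk.$$
All densities are real. We write $V_\rho=\rho\star|\cdot|^{-1}$ and $D^\rho=D^0-V_\rho$, the latter acting on $\gH$. The operator with kernel $Q(x,y)/|x-y|$ is $R_Q$.

The states we consider form the set
$$\cP_\Lambda=\{Q\in\gS_2:\ Q+P^0_-\text{ is an orthogonal projection}\}.$$
Expanding $(Q+P^0_-)^2=Q+P^0_-$ gives
\begin{equation}\label{eq:Q2}
Q^\dg=SQ^2\in\gS_1\qquad\text{for all }Q\in\cP_\Lambda .
\end{equation}
Given an external density $\nu\in L^2\cap\cC$ of strength $\kappa=\alpha Z$, the BDF energy is
$$\cE(Q)=\tr_0(D^0Q)-\kappa D(\nu,\rho_Q)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy .$$
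It is finite on $\cP_\Lambda$ by Lemmas \ref{lem:basic} and \ref{lem:elliptic} below. The self-consistent equation with chemical potential $\mu\in(-1,1)$ reads
\begin{equation}\label{eq:scf}
Q=\chi_{(-\infty,\mu]}(D_Q)-P^0_-,\qquad D_Q=\Pi_\Lambda\big(D^0-\kappa V_\nu+\alpha(V_{\rho_Q}-R_Q)\big)\Pi_\Lambda,
\end{equation}
where $D_Q$ acts on $\gH_\Lambda$.

\subsection{Static Pair Production}\label{sec:pair}

Let $I\subset\R$ be compact and let $-1<\mu_-<\mu_+<1$. To study pair production we assume that
\begin{equation}\label{eq:hyp-pair}
\begin{gathered}
\text{for all }t\in I,\quad \spec(D^{t\nu})\cap[\mu_-,\mu_+]=\{\lambda(t\nu)\},\\
\text{where $\lambda(t\nu)\in(\mu_-,\mu_+)$ is a simple eigenvalue.}
\end{gathered}
\end{equation}
Let $Q_\pm$ be the solutions of \eqref{eq:scf} for $\mu=\mu_\pm$ given by Theorem \ref{thm:1} below. The state $Q_+$ has one more electron than $Q_-$ (Remark \ref{rem:index}), and the energy cost of this electron is
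$$F(\kappa,\alpha)=\cE(Q_+)-\cE(Q_-).$$
A particle is produced where $F$ changes sign.

\subsection{Statement of the Results}

As in \cite{HLS-a,Sabin-12}, let $\cQ$ be the space $\gS_2$ with the norm
$$\|Q\|_\cQ^2=\iint E(p-q)^2E(p+q)\,|\hat Q(p,q)|^2\,dp\,dq,$$
and let $\cX=\cQ\times(L^2\cap\cC)$. The linear response of the free vacuum is
\begin{equation}\label{eq:G10}
G_{1,0}(\rho)=\frac1{2\pi}\int_\R\frac1{D^0+i\eta}\,\Pi_\Lambda V_\rho\Pi_\Lambda\,\frac1{D^0+i\eta}\,d\eta .
\end{equation}
The renormalized density is $\nur=\nu/(1+\alpha B_\Lambda)$, with
$$B_\Lambda=\frac1\pi\int_0^{\Lambda/E(\Lambda)}\frac{z^2-z^4/3}{1-z^2}\,dz=\frac2{3\pi}\log\Lambda+O(1).$$

\begin{theorem}\label{thm:1}
Let $\nu\in L^2\cap\cC$ satisfy
\begin{equation}\label{eq:log}
\int\log(2+|k|)^2\,|\hat\nu(k)|^2\,dk<\infty .
\end{equation}
Let $\mu\in(-1,1)$ and $L>0$, and let $I\subset\R$ be a compact set such that $\mu\notin\spec(D^{t\nu})$ for all $t\in I$. There are positive constants $\alpha_0,\Lambda_0,R_0$, depending only on $\nu,\mu,I,L$, with the following property. Whenever
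\begin{equation}\label{eq:regime}
0\le\alpha\le\alpha_0,\qquad\Lambda\ge\Lambda_0,\qquad\alpha\log\Lambda\le L,\qquad\frac{\kappa}{1+\alpha B_\Lambda}\in I,
\end{equation}
Equation \eqref{eq:scf} has exactly one solution with $(Q,\rho_Q)\in\cX$. This solution minimizes $\cE-\mu\tr_0$ on $\cP_\Lambda$, and
\begin{equation}\label{eq:apriori}
\big\|\big(Q+G_{1,0}(\kappa\nur),\ \rho_Q-B_\Lambda\kappa\nur\big)\big\|_\cX\le R_0 .
\end{equation}
\end{theorem}

\begin{corollary}[First order charge renormalization]\label{cor}
Let
$$Q_{\rm lin}=\chi_{(-\infty,\mu]}\big(\Pi_\Lambda D^{\kappa\nur}\Pi_\Lambda\big)-P^0_- .$$
The solution given by Theorem \ref{thm:1} satisfies, with $C=C(\nu,\mu,I,L)$,
$$\|Q-Q_{\rm lin}\|_\cQ\le C\alpha\sqrt{\log\Lambda}\le C\sqrt{L\alpha}.$$
\end{corollary}

\begin{theorem}\label{thm:2}
Let $\nu\in L^2\cap\cC$ satisfy \eqref{eq:hyp-pair} and \eqref{eq:log}, and let $L>0$. There are positive constants $\alpha_0,\Lambda_0,C$, depending only on $\nu,\mu_\pm,I,L$, such that \eqref{eq:regime} implies
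$$|F(\kappa,\alpha)-\lambda(\kappa\nur)|\le C(\alpha+\Lambda^{-1}).$$
\end{theorem}

\begin{remark}[The statements of \cite{Sabin-12}]
In \cite{Sabin-12} the spectral hypotheses are made for $t\in[1-\epsilon,1+\epsilon]$, and $\kappa$ ranges over the same interval. Since $V_\nu$ is bounded, the hypotheses persist on a compact neighborhood $I$ of this interval. Since $0\le B_\Lambda\le C\log\Lambda$, there is $L_0>0$ such that $\alpha\log\Lambda\le L_0$ implies $\kappa/(1+\alpha B_\Lambda)\in I$ for all these $\kappa$. Taking $L=L_0$, we obtain Theorem 1 of \cite{Sabin-12} and its corollary. There, uniqueness is asserted only among the solutions that satisfy \eqref{eq:apriori}.

When $\alpha\to0$ with $\alpha\log\Lambda$ fixed and positive, we eventually have $\Lambda^{-1}\le\alpha$. Theorem \ref{thm:2} then gives $F=\lambda(\kappa\nur)+O(\alpha)$, which is Theorem 2 of \cite{Sabin-12}. The cut-off error is absorbed in the same way in that paper.
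\end{remark}

\begin{remark}
Suppose that $\lambda(t\nu)$ changes sign at an interior point $t=1$ of $I$. In the limit $\alpha\to0$ with $\alpha\log\Lambda=L$, the function $F$ changes sign at $\kappa=1+\frac{2}{3\pi}L$. This holds for every $L>0$.
\end{remark}

\section{Proofs}\label{sec:proofs}

Besides elementary operator theory, we use the following classical inequalities on $\R^3$:
\begin{itemize}
\item Sobolev: $\|f\|_{L^6}\le C\|\nabla f\|_{L^2}$ and $\|f\|_{L^{12/5}}\le C\|E^{1/4}f\|_{L^2}$;
\item Hardy and Kato \cite[Section V.5]{Kato}: $|x|^{-2}\le4E^2$ and $|x|^{-1}\le\frac\pi2E$;
\item Kato-Seiler-Simon \cite[Theorem 4.1]{Simon}: $\|g(-i\nabla)f(x)\|_{\gS_6}\le C\|g\|_{L^6}\|f\|_{L^6}$.
\end{itemize}
Throughout, $\ell=\log\Lambda\ge1$. Constants denoted by $C$ or $c$ never depend on $\alpha$, $\kappa$ or $\Lambda$.

\subsection{Proof of Theorem \ref{thm:1}}

Until Section \ref{sec:gap}, all operators act on $\gH_\Lambda$, and $V_\sigma$, $R_A$ stand for $\Pi_\Lambda V_\sigma\Pi_\Lambda$, $\Pi_\Lambda R_A\Pi_\Lambda$.

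\subsubsection{Norms and basic estimates}

Put $w(p,q)=E(p)+E(q)$ and
$$\|T\|_{(s)}^2=\iint w(p,q)^{2s}\,|\hat T(p,q)|^2\,dp\,dq,\qquad \|W\|_*=\|E^{-1/4}WE^{-1/4}\| .$$
The four blocks of $T$ are orthogonal for $\|\cdot\|_{(s)}$, and $|\tr(T_1T_2)|\le\|T_1\|_{(-s)}\|T_2\|_{(s)}$. For $0\le s\le1$, the norm $\|T\|_{(s)}$ lies between the maximum and the sum of $\|E^sT\|_{\gS_2}$ and $\|TE^s\|_{\gS_2}$. The norm $\|T\|_{(-s)}$ is at most the minimum of $\|E^{-s}T\|_{\gS_2}$ and $\|TE^{-s}\|_{\gS_2}$.

\begin{lemma}\label{lem:basic}
Let $A=A^*\in\gS_2$, $\sigma\in\cC$ and $W=V_\sigma-R_A$. Then
\begin{gather}
\|E^{-1/2}R_A\|_{\gS_2}\le\tfrac\pi2\|E^{1/2}A\|_{\gS_2},\qquad\|E^{-1}R_A\|_{\gS_2}\le2\|A\|_{\gS_2},\label{eq:R}\\
\|W\|_*+\|E^{-2/3}W\|_{\gS_6}+\|E^{-2/3}W^\od\|_{\gS_2}\le C\big(\|A\|_{(1/2)}+\|\sigma\|_\cC\big),\label{eq:W}\\
\|W^\od\|_{(-1/2)}\le C\big(\|A\|_{(1/2)}+\sqrt\ell\,\|\sigma\|_\cC\big).\label{eq:Wlog}
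\end{gather}
\end{lemma}

\begin{proof}
For fixed $y$, the Kato and Hardy inequalities give $\|E^{-1/2}|\cdot-y|^{-1}E^{-1/2}\|\le\frac\pi2$ and $\|E^{-1}|\cdot-y|^{-1}\|\le2$. Applying this to $A(\cdot,y)$ and integrating the square over $y$ proves \eqref{eq:R}. Since $R_A$ is self-adjoint and $2(E(p)E(q))^{-1/2}\le E(p)^{-1}+E(q)^{-1}$, we also have $\|R_A\|_*\le\|E^{-1/2}R_A\|_{\gS_2}$. Hence \eqref{eq:R} accounts for the contribution of $R_A$ to \eqref{eq:W} and \eqref{eq:Wlog}.

Next, $\|V_\sigma\|_{L^6}\le C\|\sigma\|_\cC$. This bounds $\|V_\sigma\|_*$ by the H\"older and Sobolev inequalities, and $\|E^{-2/3}V_\sigma\|_{\gS_6}$ by the Kato-Seiler-Simon inequality. For the off-diagonal part, let
$$m(p,q):=|P^0_\pm(p)P^0_\mp(q)|^2=\tr_{\C^4}\big(P^0_\pm(p)P^0_\mp(q)\big)=1-\frac{1+p\cdot q}{E(p)E(q)}\in[0,2].$$
Then
\begin{equation}\label{eq:m}
|p-q|^2=(E(p)-E(q))^2+2E(p)E(q)\,m\ \ge\ \tfrac12\,m\,w^2 .
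\end{equation}
Consequently
$$|\hat{V_\sigma^\od}(p,q)|\le C\,\frac{|\hat\sigma(p-q)|}{|p-q|\,E(p)} .$$
It remains to note that $\int E(p)^{-10/3}dp<\infty$ and $\int_{|p|\le\Lambda}E(p)^{-3}dp\le C\ell$.
\end{proof}

The next lemma is the key to the proof. It says that an operator and its density are controlled, uniformly in $\Lambda$, by
$$\|T\|_\cN:=\big\|[D^0,T]\big\|_{(-1/4)}+\|E^{1/4}T^\dg E^{1/4}\|_{\gS_1}.$$

\begin{lemma}\label{lem:elliptic}
Let $T=T^*\in\gS_2$ with $T^\dg\in\gS_1$. Then
\begin{equation}\label{eq:elliptic}
\|T\|_{(1/2)}+\|\rho_T\|_\cC\le C\|T\|_\cN,
\end{equation}
and $\tr_0(V_\sigma T)=D(\sigma,\rho_T)$ for all $\sigma\in\cC$. If $T^\dg=0$, then also
\begin{equation}\label{eq:rho-od}
\|\rho_T\|_\cC\le C\sqrt\ell\,\|T\|_{(1/2)} .
\end{equation}
\end{lemma}

\begin{proof}
The commutator with $D^0$ multiplies the kernel of $T_{\epsilon\epsilon'}$ by $\epsilon E(p)-\epsilon'E(q)$. On the off-diagonal blocks this factor is $\pm w$, so
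$$\|T^\od\|_{(3/4)}\le\big\|[D^0,T]\big\|_{(-1/4)}.$$
On the diagonal blocks we use
$$w=\frac{(E(p)-E(q))^2+4E(p)E(q)}{w}\le\frac{(E(p)-E(q))^2}{w}+2\sqrt{E(p)E(q)},$$
which gives
$$\|T^\dg\|_{(1/2)}^2\le\big\|[D^0,T]\big\|_{(-1/2)}^2+2\|E^{1/4}T^\dg E^{1/4}\|_{\gS_2}^2 .$$
Thus $\|T\|_{(1/2)}\le C\|T\|_\cN$.

Now let $\sigma$ belong to the dense subspace $\Delta C_c^\infty(\R^3)$ of $\cC$. Then $V_\sigma\in\gS_2$, and \eqref{eq:rho} gives
$$\int V_\sigma\,\rho_T=\tr(V_\sigma T)=\tr(V_\sigma^\od T^\od)+\tr(V_\sigma T^\dg).$$
By \eqref{eq:W}, the right side is bounded in absolute value by
$$\|V_\sigma^\od\|_{(-3/4)}\|T^\od\|_{(3/4)}+\|V_\sigma\|_*\|E^{1/4}T^\dg E^{1/4}\|_{\gS_1}\le C\|\sigma\|_\cC\|T\|_\cN .$$
This proves \eqref{eq:elliptic} by duality, and the formula for $\tr_0(V_\sigma T)$ extends to all $\sigma\in\cC$ by continuity. For \eqref{eq:rho-od}, replace the exponent $3/4$ by $1/2$ and use \eqref{eq:Wlog}.
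\end{proof}

We recover the weight $E(p-q)^2$ in the norm of $\cQ$ from the derivations $\partial_jT:=[\partial_{x_j},T]$, which multiply $\hat T(p,q)$ by $i(p_j-q_j)$. They are bounded at fixed $\Lambda$, preserve self-adjointness, and vanish on $D^0$, $E$ and $P^0_\pm$. Moreover
$$\partial_jV_\sigma=V_{\partial_j\sigma},\qquad\partial_jR_A=R_{\partial_jA},\qquad\rho_{\partial_jT}=\partial_j\rho_T .$$
For any of our norms, on operators or on densities, we write
$$\|T\|'=\|T\|+\sum_{j=1}^3\|\partial_jT\| .$$
\emph{All the linear estimates above then also hold for the primed norms.} The norm $\|\cdot\|'_\cC$ is equivalent to that of $L^2\cap\cC$, and $\|T\|_\cQ\le\|T\|'_{(1/2)}$ because $E(p+q)\le w(p,q)$. Finally, for every $\theta>0$,
\begin{equation}\label{eq:interp}
\|T\|'_{(1/4)}\le\theta\|T\|'_{(1/2)}+C_\theta\|T\|_{\gS_2}.
\end{equation}
Indeed, $w^{1/4}\le\theta w^{1/2}$ where $w\ge\theta^{-4}$, and elsewhere $|p-q|\le w\le\theta^{-4}$.

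\subsubsection{The vacuum in a given field}

Let $\cY$ be the real Banach space of pairs $\xi=(A,\sigma)$ with $A=A^*\in\gS_2$ and $\sigma\in L^2\cap\cC$, normed by
$$\|\xi\|_\cY=\|A\|'_{(1/2)}+\|\sigma\|'_\cC .$$
To $\xi\in\cY$ we associate the bounded self-adjoint operators
$$W_\xi=V_\sigma-R_A,\quad H_\xi=D^0+W_\xi,\quad P_\xi=\chi_{(-\infty,\mu]}(H_\xi),\quad Q_\xi=P_\xi-P^0_- .$$
We split $Q_\xi$ into a linear part and a remainder:
$$Q_\xi=G(W_\xi)+N_\xi,\qquad \hat{G(W)}(p,q):=-\frac{\hat{W^\od}(p,q)}{w(p,q)} .$$
Computing the integral \eqref{eq:G10} by residues shows that $G(V_\sigma)=G_{1,0}(\sigma)$. By definition,
\begin{equation}\label{eq:Gcomm}
G(W)^\dg=0,\qquad[D^0,G(W)]=-[W,P^0_-],
\end{equation}
and $\|G(W)\|_{(s)}=\|W^\od\|_{(s-1)}$. Lemma \ref{lem:basic} therefore gives
\begin{equation}\label{eq:G}
\|G(W_\xi)\|'_{(1/4)}\le C\|\xi\|_\cY,\qquad
\|G(W_\xi)\|'_{(1/2)}\le C\big(\|A\|'_{(1/2)}+\sqrt\ell\,\|\sigma\|'_\cC\big).
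\end{equation}
The density of the linear part is described by the following known fact (see \cite{HLS-a,GLS-11}). A direct proof is given in Appendix \ref{app:B}.

\begin{lemma}\label{lem:B}
We have $\rho_{G(V_\sigma)}=-\cB\sigma$, where $\cB$ is the Fourier multiplier by a bounded radial function $B_\Lambda(k)\ge0$ that satisfies
$$|B_\Lambda(k)-B_\Lambda|\le C\log(2+|k|).$$
\end{lemma}

We now estimate $Q_\xi$ and $N_\xi$. In the next two statements, neither a spectral gap nor smallness of the field is assumed.

\begin{lemma}\label{lem:HS}
If $\|\xi\|_\cY\le M$, then $Q_\xi\in\cP_\Lambda$ and $\|Q_\xi\|_{(1/4)}\le C(\mu,M)$.
\end{lemma}

\begin{proof}
We drop the index $\xi$ and write $Q=P^0_+P-P^0_-(1-P)$. Let $X=P^0_+P$, $K_0=|D^0-\mu|$ and $K=|H-\mu|$. Then
$$K_0X+XK=(D^0-\mu)X-X(H-\mu)=-P^0_+WP=-\big(W_{+-}P+P^0_+WX\big).$$
Since $K_0\ge(1-|\mu|)E$ and $K\ge0$, integrating the derivative of $e^{-\tau K_0}Xe^{-\tau K}$ gives
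$$E^{1/4}X=-\int_0^\infty E^{11/12}e^{-\tau K_0}\;E^{-2/3}\big(W_{+-}P+P^0_+WX\big)\;e^{-\tau K}\,d\tau .$$
The function $\|E^{11/12}e^{-\tau K_0}\|\le C\tau^{-11/12}e^{-c\tau}$ is integrable. By \eqref{eq:W} and H\"older's inequality,
$$\|X\|_{\gS_a}\le\|E^{1/4}X\|_{\gS_a}\le CM\big(1+\|X\|_{\gS_b}\big)\qquad\text{if }a\ge2,\quad\frac1a=\frac16+\frac1b .$$
Starting from $\|X\|\le1$, we use this with $(a,b)=(6,\infty)$, then $(3,6)$, then $(2,3)$. We obtain $\|E^{1/4}X\|_{\gS_2}\le C(\mu,M)$. The same argument, with the signs exchanged, applies to $P^0_-(1-P)$. Since $Q$ is self-adjoint, $\|Q\|_{(1/4)}\le2\|E^{1/4}Q\|_{\gS_2}$.
\end{proof}

Given $\xi_1,\xi_2\in\cY$, we write $Q_i=Q_{\xi_i}$ and $\delta Q=Q_1-Q_2$, and similarly for the other quantities. Note that $Q_2=N_2=0$ when $\xi_2=0$.

\begin{proposition}\label{prop:N}
If $\|\xi_1\|_\cY,\|\xi_2\|_\cY\le M$, then
$$\|\delta N\|'_{(1/2)}+\|\rho_{\delta N}\|'_\cC\le C(\mu,M)\big(\|\delta\xi\|_\cY+\|\delta Q\|_{\gS_2}\big).$$
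\end{proposition}

\begin{proof}
Let $\|\xi\|_\cY\le M$. We combine $[D^0+W,P^0_-+Q]=0$ with \eqref{eq:Q2} and \eqref{eq:Gcomm}, and find
\begin{equation}\label{eq:quadratic}
\boxed{[D^0,N]=-[W,Q],\qquad N^\dg=SQ^2 .}
\end{equation}
The right sides are estimated by the two bilinear bounds
\begin{equation}\label{eq:bilinear}
\begin{split}
\big\|[W,T]\big\|_{(-1/4)}&\le\|E^{-1/4}WT\|_{\gS_2}+\|TWE^{-1/4}\|_{\gS_2}\le2\|W\|_*\|T\|_{(1/4)},\\
\|E^{1/4}ST_1T_2E^{1/4}\|_{\gS_1}&\le\|T_1\|_{(1/4)}\|T_2\|_{(1/4)} .
\end{split}
\end{equation}
We shall also use the following consequence of \eqref{eq:interp}, \eqref{eq:G} and \eqref{eq:elliptic}. For every $\theta>0$,
\begin{equation}\label{eq:absorb}
\begin{split}
\|\delta Q\|'_{(1/4)}&\le\|G(\delta W)\|'_{(1/4)}+\theta\|\delta N\|'_{(1/2)}+C_\theta\|\delta Q-G(\delta W)\|_{\gS_2}\\
&\le C\theta\|\delta N\|'_\cN+C_\theta\big(\|\delta\xi\|_\cY+\|\delta Q\|_{\gS_2}\big).
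\end{split}
\end{equation}
All these norms are finite, by Lemma \ref{lem:HS} and the cut-off.

We first apply $\partial_j$ to \eqref{eq:quadratic}. The Leibniz rule, \eqref{eq:bilinear}, \eqref{eq:W} and Lemma \ref{lem:HS} give
$$\|N\|'_\cN\le C\big(\|W\|'_*+\|Q\|_{(1/4)}\big)\|Q\|'_{(1/4)}\le C(\mu,M)\,\|Q\|'_{(1/4)} .$$
Inserting this in \eqref{eq:absorb}, with $(\xi_1,\xi_2)=(\xi,0)$ and $\theta$ small, yields $\|Q\|'_{(1/4)}\le C(\mu,M)$.

Next we subtract the identities \eqref{eq:quadratic} for $\xi_1$ and $\xi_2$:
$$[D^0,\delta N]=-[\delta W,Q_1]-[W_2,\delta Q],\qquad(\delta N)^\dg=S(\delta Q\,Q_1+Q_2\,\delta Q).$$
The norms $\|W_2\|'_*$ and $\|Q_i\|'_{(1/4)}$ are now known to be bounded. Hence the Leibniz rule and \eqref{eq:bilinear} give
$$\|\delta N\|'_\cN\le C(\mu,M)\big(\|\delta\xi\|_\cY+\|\delta Q\|'_{(1/4)}\big).$$
We insert \eqref{eq:absorb} with $\theta$ small, and conclude by \eqref{eq:elliptic}.
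\end{proof}

\subsubsection{Monotonicity}

\begin{lemma}\label{lem:energy}
Let $\xi\in\cY$, $\tilde Q\in\cP_\Lambda$ and $\gamma=\tilde Q-Q_\xi$. Then
$$\tr_0\big((H_\xi-\mu)\gamma\big)=\tr\big(|H_\xi-\mu|\gamma^2\big),\qquad|\tr_0\gamma|\le\|\gamma\|_{\gS_2}^2 .$$
\end{lemma}

\begin{proof}
Let $U=1-2P_\xi$, so that $U^2=1$ and $U-S=-2Q_\xi\in\gS_2$. For $T\in\gS_2$, the operator
$$UTU-STS=(U-S)TU+ST(U-S)$$
is trace class. Its trace is $\tr\big(T\,[U(U-S)+(U-S)S]\big)=0$. So if $T^\dg\in\gS_1$, then
$$\tr_0T=\tfrac12\tr(T+STS)=\tfrac12\tr(T+UTU).$$
This applies to $T=\gamma$, by \eqref{eq:Q2}. It also applies to $T=(H_\xi-\mu)\gamma$, because $W_\xi^\od\in\gS_2$. As in \eqref{eq:Q2}, the relation $(P_\xi+\gamma)^2=P_\xi+\gamma$ means that $\frac12(\gamma+U\gamma U)=U\gamma^2$. Both claims follow, since $U$ commutes with $H_\xi$ and $(H_\xi-\mu)U=|H_\xi-\mu|$.
\end{proof}

Suppose that $|H_1-\mu|\ge cE$ for some $c>0$. We apply Lemma \ref{lem:energy} to $(\xi_1,Q_2)$ and to $(\xi_2,Q_1)$, and add the results. This gives the monotonicity inequality
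\begin{equation}\label{eq:monotone}
\begin{split}
c\,\|E^{1/2}\delta Q\|_{\gS_2}^2&\le-\tr_0(\delta W\,\delta Q)=-D(\delta\sigma,\rho_{\delta Q})+\tr(R_{\delta A}\,\delta Q)\\
&\le-D(\delta\sigma,\rho_{\delta Q})+\tfrac\pi2\|E^{1/2}\delta A\|_{\gS_2}\|E^{1/2}\delta Q\|_{\gS_2},
\end{split}
\end{equation}
where we used Lemma \ref{lem:elliptic} and \eqref{eq:R}. No gap is required for $H_2$.

By Lemma \ref{lem:B}, we may write
\begin{equation}\label{eq:r}
\rho_{Q_\xi}=-\cB\sigma+r_\xi,\qquad r_\xi:=\rho_{N_\xi}-\rho_{G(R_A)} .
\end{equation}
Estimates \eqref{eq:rho-od} and \eqref{eq:G} show that
\begin{equation}\label{eq:rhoGR}
\|\rho_{G(R_A)}\|'_\cC\le C\sqrt\ell\,\|A\|'_{(1/2)} .
\end{equation}

\begin{proposition}\label{prop:Lip}
Let $\|\xi_1\|_\cY,\|\xi_2\|_\cY\le M$ and $|H_1-\mu|\ge cE$. Then, with $C=C(\mu,M,c)$,
$$\|\delta Q\|'_{(1/2)}\le C\big(\|\delta A\|'_{(1/2)}+\sqrt\ell\,\|\delta\sigma\|'_\cC\big),\qquad\|\delta r\|'_\cC\le C\sqrt\ell\,\|\delta\xi\|_\cY .$$
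\end{proposition}

\begin{proof}
Let $d=\|\delta A\|'_{(1/2)}+\sqrt\ell\,\|\delta\sigma\|'_\cC$, so that $\|\delta\xi\|_\cY\le d\le\sqrt\ell\,\|\delta\xi\|_\cY$. By \eqref{eq:rho-od}, \eqref{eq:G} and Proposition \ref{prop:N},
$$\|\rho_{\delta Q}\|_\cC\le C\big(\sqrt\ell\,d+\|\delta Q\|_{\gS_2}\big).$$
Since $\|\delta\sigma\|_\cC\le d/\sqrt\ell$, inequality \eqref{eq:monotone} becomes
$$c\,\|E^{1/2}\delta Q\|_{\gS_2}^2\le Cd^2+Cd\,\|E^{1/2}\delta Q\|_{\gS_2}.$$
Hence $\|\delta Q\|_{\gS_2}\le Cd$, and Proposition \ref{prop:N} gives $\|\delta N\|'_{(1/2)}+\|\rho_{\delta N}\|'_\cC\le Cd$. Adding the linear terms, which are bounded in \eqref{eq:G} and \eqref{eq:rhoGR}, finishes the proof.
\end{proof}

\subsubsection{The spectral gap}\label{sec:gap}

From now on, constants may depend on $\nu,\mu,I,L$. In this subsection $V_\nu$ is the multiplication operator on the whole of $\gH$. We extend $W_\xi$ by zero on $\gH_\Lambda^\perp$. For $t\in I$, the operator $D^0+W_\xi$ on $\gH$ then equals $D^{t\nu}+Z$, where
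$$Z=t\big(V_\nu-\Pi_\Lambda V_\nu\Pi_\Lambda\big)+\Pi_\Lambda\big(V_{\sigma+t\nu}-R_A\big)\Pi_\Lambda .$$
Since $\nu\in L^2\cap\cC$, we have $\hat{V_\nu}\in L^1$ and $\nabla V_\nu\in H^1\subset L^3$. Thus $V_\nu$ is bounded on $L^2$ and on $H^1$. We write $V_\nu-\Pi_\Lambda V_\nu\Pi_\Lambda=(1-\Pi_\Lambda)V_\nu+\Pi_\Lambda V_\nu(1-\Pi_\Lambda)$ and use $\|(1-\Pi_\Lambda)E^{-1}\|\le\Lambda^{-1}$. Together with Lemma \ref{lem:basic}, this gives
\begin{equation}\label{eq:Z}
\|ZE^{-1}\|\le C\big(\Lambda^{-1}+\|\sigma+t\nu\|_\cC+\|A\|_{\gS_2}\big).
\end{equation}
For $z\in(-1,1)$, let $d_t(z)=\min\{1,\dist(z,\spec D^{t\nu})\}$. This is a continuous function of $t$. For $\psi\in H^1$ we have
$$\|E\psi\|\le\|(D^{t\nu}-z)\psi\|+C\|\psi\|,\qquad d_t(z)\|\psi\|\le\|(D^{t\nu}-z)\psi\| .$$
So there is $c_0>0$ such that, for all $s\in[0,1]$,
\begin{equation}\label{eq:resolvent}
\|(D^{t\nu}+sZ-z)\psi\|\ge\big(c_0\,d_t(z)-\|ZE^{-1}\|\big)\|E\psi\| .
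\end{equation}
We take $s=1$, $z=\mu$ and $\psi\in\gH_\Lambda$. By hypothesis $\inf_{t\in I}d_t(\mu)>0$, and the square root is operator monotone. We conclude that there are $c>0$, $\eta_0\in(0,1]$ and $\Lambda_0\ge3$ such that
\begin{equation}\label{eq:gap}
|H_\xi-\mu|\ge cE\quad\text{whenever}\quad t\in I,\quad\Lambda\ge\Lambda_0,\quad\|\xi-(0,-t\nu)\|_\cY\le\eta_0 .
\end{equation}

\subsubsection{End of the proof of Theorem \ref{thm:1} and of Corollary \ref{cor}}

Assume \eqref{eq:regime}, and let
$$\omega=\kappa\nur=t\nu\quad(t\in I),\qquad\xi_0=(0,-\omega),\qquad M=1+\max_{t\in I}\|t\nu\|'_\cC .$$
Lemma \ref{lem:B} and \eqref{eq:log} imply
\begin{equation}\label{eq:U}
\|(\cB-B_\Lambda)\omega\|'_\cC\le C,\qquad\|(1+\alpha\cB)^{-1}f\|'_\cC\le\|f\|'_\cC .
\end{equation}

\smallskip
\noindent\emph{Existence.} The operator $Q_\xi$ solves \eqref{eq:scf} as soon as $\xi=(A,\sigma)$ satisfies $A=\alpha Q_\xi$ and $\sigma=\alpha\rho_{Q_\xi}-\kappa\nu$. By \eqref{eq:r}, this says that $\xi$ is a fixed point of
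$$\Phi(\xi):=\Big(\alpha Q_\xi,\ (1+\alpha\cB)^{-1}(\alpha r_\xi-\kappa\nu)\Big).$$
Let $\Omega\subset\cY$ be the closed ball with center $\xi_0$ and radius $\eta_0$. By \eqref{eq:gap} and Proposition \ref{prop:Lip},
$$\|\Phi(\xi_1)-\Phi(\xi_2)\|_\cY\le C\alpha\sqrt\ell\,\|\xi_1-\xi_2\|_\cY\qquad\text{for }\xi_1\in\Omega,\ \xi_2\in\Omega\cup\{0\}.$$
Moreover, $\kappa\nu=(1+\alpha B_\Lambda)\omega$, so
$$\Phi(0)-\xi_0=\big(0,\ \alpha(1+\alpha\cB)^{-1}(\cB-B_\Lambda)\omega\big).$$
This has norm at most $C\alpha$, by \eqref{eq:U}. Since $\alpha\sqrt\ell\le\sqrt{L\alpha_0}$, the map $\Phi$ is a contraction of $\Omega$ into itself if $\alpha_0$ is small enough. Let $\xi$ be its fixed point and $Q=Q_\xi$. Then $D_Q=H_\xi$, and $Q$ solves \eqref{eq:scf}.

\smallskip
\noindent\emph{The bound \eqref{eq:apriori} and the corollary.} Propositions \ref{prop:N} and \ref{prop:Lip} with $\xi_2=0$, together with Lemma \ref{lem:HS}, give
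$$\|N_\xi\|'_{(1/2)}+\|\rho_{N_\xi}\|'_\cC\le C,\qquad\|Q\|'_{(1/2)}\le C\sqrt\ell .$$
Since $A=\alpha Q$, we deduce from \eqref{eq:rhoGR} that $\|r_\xi\|'_\cC\le C(1+\alpha\ell)\le C$. Put $\tilde\rho=\rho_Q-B_\Lambda\omega$. Then $\sigma=\alpha\tilde\rho-\omega$, and \eqref{eq:r} becomes
$$(1+\alpha\cB)\tilde\rho=(\cB-B_\Lambda)\omega+r_\xi .$$
By \eqref{eq:U}, $\|\tilde\rho\|'_\cC\le C$, which is the second half of \eqref{eq:apriori}. We have thus shown that
\begin{equation}\label{eq:close}
\xi-\xi_0=(\alpha Q,\alpha\tilde\rho),\qquad\|\alpha Q\|'_{(1/2)}+\sqrt\ell\,\|\alpha\tilde\rho\|'_\cC\le C\alpha\sqrt\ell .
\end{equation}
The first half of \eqref{eq:apriori} now follows from \eqref{eq:G}, because
$$Q+G_{1,0}(\omega)=N_\xi+G(W_{\xi-\xi_0}).$$
Since $Q_{\rm lin}=Q_{\xi_0}$, Corollary \ref{cor} follows from \eqref{eq:close} and Proposition \ref{prop:Lip} applied to the pair $(\xi,\xi_0)$.

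\smallskip
\noindent\emph{Uniqueness.} We decrease $\alpha_0$ so that $\pi\alpha_0<2c$. Let $Q_2$ be any solution of \eqref{eq:scf} with $(Q_2,\rho_{Q_2})\in\cX$. Then $Q_2=Q_{\xi_2}$ for $\xi_2=(\alpha Q_2,\alpha\rho_{Q_2}-\kappa\nu)\in\cY$. With $\xi_1=\xi$, inequality \eqref{eq:monotone} reads
$$c\,\|E^{1/2}\delta Q\|_{\gS_2}^2\le-\alpha\|\rho_{\delta Q}\|_\cC^2+\frac{\pi\alpha}2\|E^{1/2}\delta Q\|_{\gS_2}^2 .$$
Hence $\delta Q=0$.

\smallskip
\noindent\emph{Minimality.} The energy is quadratic. If $Q+\gamma\in\cP_\Lambda$, we therefore have
\begin{equation}\label{eq:expand}
\cE(Q+\gamma)=\cE(Q)+\tr_0(D_Q\gamma)+\frac\alpha2\Big(D(\rho_\gamma,\rho_\gamma)-\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy\Big).
\end{equation}
By Lemma \ref{lem:energy}, \eqref{eq:gap} and \eqref{eq:R},
$$\cE(Q+\gamma)-\cE(Q)-\mu\tr_0\gamma\ge\Big(c-\frac{\pi\alpha}4\Big)\|E^{1/2}\gamma\|_{\gS_2}^2\ge0 .$$
This completes the proof. \qed

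\subsection{Proof of Theorem \ref{thm:2}}

Let $\xi_\pm$ be the fixed points constructed above for $\mu=\mu_\pm$, and write $D_\pm=D_{Q_\pm}=H_{\xi_\pm}$. As before, $\omega=\kappa\nur=t\nu$.

\subsubsection{The mean-field eigenvalues}

Let $Z_\pm$ be the operators of Section \ref{sec:gap} associated with $\xi_\pm$. Lemma \ref{lem:HS} gives $\|Q_\pm\|_{\gS_2}\le C$. By \eqref{eq:close} and \eqref{eq:Z}, it follows that
$$\|Z_\pm E^{-1}\|\le C(\alpha+\Lambda^{-1}).$$
Let $s\in[0,1]$. By \eqref{eq:resolvent}, a point $z\in[\mu_-,\mu_+]$ in the spectrum of $D^\omega+sZ_\pm$ must satisfy $d_t(z)\le C(\alpha+\Lambda^{-1})$. On the other hand, $d_t(\mu_-)$ and $d_t(\mu_+)$ are bounded below on $I$. For $\alpha_0$ small and $\Lambda_0$ large, such a point $z$ is therefore different from $\mu_-$ and $\mu_+$, and it lies within $C(\alpha+\Lambda^{-1})$ of $\lambda(\omega)$.

In particular, the spectral projection of $D^\omega+sZ_\pm$ on $[\mu_-,\mu_+]$ is norm continuous in $s$. It has rank one at $s=0$, and hence at $s=1$. Now $D^\omega+Z_\pm$ is the direct sum of $D_\pm$ and of the restriction of $D^0$ to $\gH_\Lambda^\perp$, which has no spectrum in $(-1,1)$. So the spectrum of $D_\pm$ in $[\mu_-,\mu_+]$ consists of one simple eigenvalue $\lambda_\pm\in(\mu_-,\mu_+)$, and
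\begin{equation}\label{eq:lambda}
|\lambda_\pm-\lambda(\omega)|\le C(\alpha+\Lambda^{-1}).
\end{equation}

\subsubsection{Two trial states}

Let $\gamma_\pm=|\phi_\pm\rangle\langle\phi_\pm|$ be the corresponding eigenprojections. The operators
$$Q_-+\gamma_-=\chi_{(-\infty,\mu_+]}(D_-)-P^0_-,\qquad Q_+-\gamma_+=\chi_{(-\infty,\mu_-]}(D_+)-P^0_-$$
belong to $\cP_\Lambda$. Since $|\gamma_\pm(x,y)|^2=|\phi_\pm(x)|^2|\phi_\pm(y)|^2$, the last bracket in \eqref{eq:expand} vanishes for $\gamma=\gamma_-$ and for $\gamma=-\gamma_+$. Thus
$$\cE(Q_-+\gamma_-)=\cE(Q_-)+\lambda_-,\qquad\cE(Q_+-\gamma_+)=\cE(Q_+)-\lambda_+ .$$
By Theorem \ref{thm:1}, $Q_\pm$ minimizes $\cE-\mu_\pm\tr_0$. We compare $Q_+$ with the first trial state and $Q_-$ with the second. This gives
\begin{equation}\label{eq:sandwich}
\lambda_++\mu_-n\le F(\kappa,\alpha)\le\lambda_-+\mu_+n,\qquad n:=\tr_0(Q_+-Q_-)-1 .
\end{equation}
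To estimate $n$, we apply Lemma \ref{lem:energy} and Proposition \ref{prop:Lip} with $\mu=\mu_+$ to the pair $(\xi_+,\xi_-)$. Both fixed points satisfy \eqref{eq:close} with the same $\xi_0$, so
$$|n|=\big|\tr_0(Q_+-Q_--\gamma_-)\big|\le\|Q_+-Q_--\gamma_-\|_{\gS_2}^2\le C\alpha^2\ell\le C\alpha .$$
The theorem follows from \eqref{eq:lambda} and \eqref{eq:sandwich}. \qed

\begin{remark}\label{rem:index}
It is known that $\tr_0Q$ is an integer for every $Q\in\cP_\Lambda$ \cite[Lemma 2]{HLS-a}. For small $\alpha$ we therefore have $n=0$. So $Q_+$ carries exactly one more electron than $Q_-$, and \eqref{eq:sandwich} reduces to $\lambda_+\le F(\kappa,\alpha)\le\lambda_-$.
\end{remark}

\appendix

\section{Linear response estimates}\label{app:B}

We prove Lemma \ref{lem:B}. Let $k\ne0$, $e=k/|k|$, $p=u+k/2$ and $q=u-k/2$. The kernel of $V_\sigma$ in Fourier space is $(2\pi)^{-3/2}\,4\pi|k|^{-2}\hat\sigma(k)$. Hence \eqref{eq:rho} and the definition of $G$ give $\hat{\rho_{G(V_\sigma)}}(k)=-B_\Lambda(k)\hat\sigma(k)$, where
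$$B_\Lambda(k)=\int_{|p|,|q|\le\Lambda}b(u,k)\,du,\qquad b(u,k)=\frac{m(p,q)}{\pi^2|k|^2\,w(p,q)} .$$
The domain of integration is contained in the ball $|u|\le\Lambda$, and $w\ge2E(u)$ by convexity. By \eqref{eq:m}, we thus have $0\le b\le CE(u)^{-3}$. In particular $B_\Lambda(k)$ is nonnegative and bounded, and it is clearly radial.

Since $E(p)-E(q)=2u\cdot k/w$, the identity in \eqref{eq:m} yields the first of the formulas
$$b(u,k)=\frac{1-(2u\cdot e/w)^2}{2\pi^2E(p)E(q)\,w},\qquad b_0(u):=\frac{1-(u\cdot e/E(u))^2}{4\pi^2E(u)^3}.$$
In polar coordinates, the substitution $z=|u|/E(u)$ shows that $\int_{|u|\le\Lambda}b_0(u)\,du=B_\Lambda$.

Suppose that $|u|\ge1+|k|$. Then $E(p)$ and $E(q)$ differ from $E(u)$ by at most $|k|/2\le E(u)/2$, and so $|b-b_0|\le C|k|E(u)^{-4}$. If moreover $|p|>\Lambda$ or $|q|>\Lambda$, then $|u|\ge\Lambda/2$. Therefore
\begin{multline*}
|B_\Lambda(k)-B_\Lambda|\le C\int_{|u|\le1+|k|}\frac{du}{E(u)^3}+C|k|\int_{|u|\ge1+|k|}\frac{du}{E(u)^4}\\
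+C\int_{\Lambda/2\le|u|\le\Lambda}\frac{du}{E(u)^3}\le C\log(2+|k|),
\end{multline*}
which is the desired bound. \qed

\end{document}
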